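\documentclass{amsart}

\usepackage{fullpage,amsmath,amssymb,enumerate,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbf N}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1:}}

\title[$N_p$ for Toric Edge Ideals]{Green-Lazarsfeld Conditions for Toric Edge Ideals of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greif and McCullough determined the bipartite graphs $G$ whose toric edge ideal $I_G$ satisfies the Green-Lazarsfeld condition $\NN_p$. We remove the bipartite hypothesis and classify, for every $p\ge 2$ and over every field, all finite simple graphs for which $I_G$ satisfies $\NN_p$. For $p=2$, exactly one new family of ideals appears. It comes from complete tripartite graphs with at most one additional vertex, whose neighbors lie in a single part. We also show that a linearly presented toric edge ideal generated in degree at least $3$ is principal. Hence every linearly presented toric edge ideal is principal or has a quadratic Gr\"obner basis. As an application, we obtain a sharp regularity bound under condition $\NN_2$.
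\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. To a finite simple graph $G=(V,E)$ one attaches the map of polynomial rings $S=k[E]\to k[V]$ that sends each edge to the product of its ends. Its image is the edge ring $k[G]$, and its kernel is the toric edge ideal $I_G$. The Green-Lazarsfeld condition $\NN_p$ asks that $k[G]$ be normal, that $I_G$ be generated by quadrics, and that the next $p-1$ steps of its minimal free resolution be linear. For $p\le 1$ the condition is understood: Ohsugi and Hibi characterized quadratic generation \cite[Theorem 1.2]{OH1}, and normality is characterized in \cite{OH0,SVV}. For larger $p$, Greif and McCullough settled the bipartite case.

\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{GMthm}
Suppose that $G$ is bipartite and has no vertex of degree less than $2$.
\begin{enumerate}
\item Condition $\NN_2$ holds for $I_G$ exactly when the edges of the bipartite complement of $G$, if there are any, form a tree of diameter at most $3$.
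\item Condition $\NN_3$ holds exactly when $G=K_{m,n}$ and either $\operatorname{char}k\ne3$ or $\min\{m,n\}\le4$.
\item For $p\ge4$, condition $\NN_p$ holds exactly when $G=K_{2,n}$.
\end{enumerate}
\end{thm}

Their proof uses the fact that a quadratic toric edge ideal of a bipartite graph has a quadratic Gr\"obner basis \cite{OH2}. As they observe at the end of \cite[Section 5]{GM}, this fails for general graphs, which prevents a direct extension of the argument. The purpose of this paper is to give the classification for all graphs. Some definitions are needed to state it.

Call an edge of $G$ \emph{free} if deleting it increases the number of bipartite connected components, an isolated vertex counting as such a component. The \emph{core} of $G$ is obtained by deleting all free edges and then all isolated vertices. The free edges are those that take part in no relation, so passing to the core does not change the graded Betti numbers. We consider three types of graphs.
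\begin{description}
\item[Type I] A bipartite graph with sides $X,Y$ and minimum degree at least $2$, which either is complete bipartite or has nonadjacent vertices $x\in X$, $y\in Y$ such that all edges between $X\setminus\{x\}$ and $Y\setminus\{y\}$ are present. These are the graphs of Theorem~\ref{GMthm}(1).
\item[Type II] A graph obtained from one of type I by identifying two nonadjacent vertices on opposite sides.
\item[Type III] A complete tripartite graph $K_{a,b,c}$ with $a,b,c\ge2$, or such a graph together with one more vertex that has at least two neighbors, all in the same part.
\end{description}

\begin{thm}\label{main}
Let $G$ be any finite simple graph with $I_G\neq0$, let $H$ be its core, and let $k$ be any field.
\begin{enumerate}
\item $I_G$ satisfies $\NN_2$ if and only if $H$ is of type I, II, or III.
\item $I_G$ satisfies $\NN_3$ if and only if $H=K_{m,n}$ and either $\operatorname{char}k\ne3$ or $\min\{m,n\}\le4$.
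\item For $p\ge4$, $I_G$ satisfies $\NN_p$ if and only if $H=K_{2,n}$.
\end{enumerate}
All three statements remain true if normality is omitted from the definition of $\NN_p$.
\end{thm}

\noindent This is proved as Theorems~\ref{N2} and \ref{N3}. The proof of (1) is independent of Theorem~\ref{GMthm}, while (2) and (3) are deduced from (1) and the bipartite case.

One may also ask for linear syzygies when the generators have degree $d\ge3$. Mori, Ohsugi, and Tsuchiya \cite{MOT}, confirming a conjecture of Hibi, Matsuda, and Tsuchiya \cite{HMT}, showed that $I_G$ is then principal if its entire resolution is linear. We show that the first step is enough.

\begin{thm}\label{higher}
If $I_G$ is generated in degree $d\ge3$ and is linearly presented, then $I_G$ is principal.
\end{thm}

Section~\ref{pre} collects notation and known facts. In Section~\ref{obstruct} we turn the Koszul syzygies between quadrics into a condition on pairs of $4$-cycles, with no use of Gr\"obner bases. Section~\ref{graph} determines the graphs that meet this condition, and Section~\ref{results} completes the proof of Theorem~\ref{main}. Theorem~\ref{higher} is proved in Section~\ref{high}. In Section~\ref{reg} we bound the regularity and relate the bound to a question of Constantinescu, Kahle, and Varbaro \cite{CKV}.

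\section{Preliminaries}\label{pre}

\subsection{Graph Theory}
Graphs are finite and simple, but need not be connected. We write $u\sim v$ if $uv$ is an edge, $N(v)$ for the set of neighbors of $v$, and $\delta(G)$ for the minimum degree. The vertices of a path or cycle are distinct. A vertex or set of vertices is \textbf{complete} to a set $W$ if each of its members is adjacent to every member of $W$.

The symbol $(x_1,x_2\mid y_1,y_2)$ denotes the $4$-cycle with edges $x_iy_j$, which need not be induced. Its \textbf{diagonals} are the sets $\{x_1,x_2\}$ and $\{y_1,y_2\}$. Its two \textbf{matchings} are $\{x_1y_1,x_2y_2\}$ and $\{x_1y_2,x_2y_1\}$, and we also regard these as monomials of $S$.

For a vertex $v$, let $\Lambda(v)$ be the graph on $N(v)$ in which $p$ and $q$ are adjacent when $G$ has a $4$-cycle of the form $(v,s\mid p,q)$. We call a nonempty graph $G$ \textbf{cohesive} if $\delta(G)\ge2$ and every $\Lambda(v)$ is connected. In a cohesive graph no $\Lambda(v)$ has an isolated vertex, so every edge lies on a $4$-cycle.

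\subsection{Toric Edge Ideals}
We refer to \cite{HHO,St} for the following facts. The ring $S$ is $\Z^V$-graded, the multidegree of an edge being the sum of the unit vectors of its ends. Let $L_G$ be the kernel of the corresponding map $\Z^E\to\Z^V$. The prime ideal $I_G$ is generated by the binomials $\mathbf e^{u_+}-\mathbf e^{u_-}$ with $u\in L_G$. It contains no linear forms, and $(I_G)_2$ is spanned by the binomials $f_Q$, where $Q$ is a $4$-cycle and $f_Q$ is the difference of its two matchings. If $b(G)$ is the number of bipartite components of $G$, then
\begin{equation}\label{dim}
\dim k[G]=|V|-b(G),\qquad \hgt I_G=\operatorname{rank}L_G=|E|-|V|+b(G).
\end{equation}

By \eqref{dim}, an edge is free exactly when it lies in the support of no element of $L_G$. So if $H$ is the core of $G$, then $L_H=L_G$ and $I_G=I_HS$, and $k[G]$ is a polynomial ring over $k[H]$. If $I_G$ is generated by quadrics, then $L_G$ is generated by the vectors of the $4$-cycles, and so every edge of $H$ lies on a $4$-cycle.

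The next lemma is known; see \cite[Proposition 5.5]{OH4} and \cite[Section 2]{HMO}.

\begin{lem}\label{glue}
Let $G'$ be obtained from a connected bipartite graph $G$ by identifying two nonadjacent vertices on opposite sides. Then $I_{G'}=I_G$ under the natural bijection of edges.
\end{lem}

\begin{proof}
The graph $G'$ is simple, connected, and not bipartite. By \eqref{dim}, the primes $I_G\subseteq I_{G'}$ have the same height.
\end{proof}

\subsection{Green-Lazarsfeld Conditions}
In terms of graded Betti numbers, $I_G$ satisfies $\NN_p$ when $k[G]$ is normal and $\beta_{i,j}(I_G)=0$ for all $i<p$ and $j\ne i+2$. An ideal is \textbf{linearly presented} if it is generated in a single degree $d$ and its syzygies are generated in degree $d+1$. If $G'$ is an induced subgraph of $G$, then by \cite[Corollary 2.5]{OHH},
\begin{equation}\label{induced}
\beta_{i,j}(I_{G'})\le\beta_{i,j}(I_G)\quad\text{for all }i,j.
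\end{equation}

We view syzygies among quadrics as elements of the kernel of the multiplication map $S\otimes_k(I_G)_2\to S$. The \textbf{linear syzygies} are those in $S_1\otimes_k(I_G)_2$, and $Z_G$ denotes the $S$-module they generate. The \textbf{Koszul syzygy} of $f,g\in(I_G)_2$ is $g\otimes f-f\otimes g$.

\begin{prop}\label{known}
Suppose that $I_G$ has an initial ideal generated by squarefree quadratic monomials. Then $k[G]$ is normal, Cohen-Macaulay, and Koszul, and the syzygies of $I_G$ are generated by linear syzygies and Koszul syzygies.
\end{prop}

\noindent Normality is \cite[Proposition 13.15]{St}, and it implies the Cohen-Macaulay property by Hochster's theorem \cite[Theorem 6.3.5]{BH}. A quadratic Gr\"obner basis gives a Koszul algebra, and the last assertion is then \cite[Proposition 2.8]{M}.

\section{Obstructions to Linear Presentation}\label{obstruct}

Our necessary conditions all follow from one property of $G$:
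\begin{equation}\tag{$*$}
\text{$I_G$ is generated by quadrics, and $Z_G$ contains every Koszul syzygy.}
\end{equation}
It depends only on the ideal $I_G$, and it holds whenever $I_G$ is quadratic and linearly presented.

\begin{lem}\label{inherit}
If $G$ satisfies $(*)$, then so do its core and its induced subgraphs.
\end{lem}

\begin{proof}
Let $G'=(V',E')$ be one of these subgraphs, and let $\rho\colon k[E]\to k[E']$ send the edges outside $E'$ to $0$. Then $\rho(I_G)=I_{G'}$. For the core this holds because $I_G=I_{G'}S$. For an induced subgraph it holds because $\rho$ is compatible with sending the vertices outside $V'$ to $0$. Thus $I_{G'}$ is generated by quadrics. Moreover, $\rho\otimes\rho$ maps $Z_G$ into $Z_{G'}$ and fixes the Koszul syzygies of $I_{G'}$.
\end{proof}

\begin{lem}\label{small}
Suppose that $G$ satisfies $(*)$. Then $G$ contains no $K_4$. Moreover, if $p,q,r,s$ is a path whose four vertices have a common neighbor, then $p\sim s$.
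\end{lem}

\begin{proof}
If either claim fails, then $G$ has an induced subgraph $G'$ that is $K_4$ or the cone over a path on four vertices. In both cases $(I_{G'})_2$ is spanned by two independent irreducible quadrics. Being coprime, they have no linear syzygy. So $Z_{G'}=0$, contradicting Lemma~\ref{inherit}.
\end{proof}

Say that an edge is \textbf{attached} to a $4$-cycle $Q$ if its ends can be named $z,w$, and the diagonals of $Q$ can be named $D,D'$, in such a way that
\[z\notin V(Q),\qquad z\text{ is complete to }D,\qquad w\text{ has a neighbor in }D'.\]
The following is our main tool.

\begin{prop}\label{key}
Suppose that $G$ satisfies $(*)$, and let $Q\ne Q'$ be $4$-cycles. Then each matching of $Q'$ contains an edge attached to $Q$. In particular:
\begin{enumerate}
\item some vertex of $Q'$ outside $Q$ is complete to a diagonal of $Q$;
\item each diagonal of $Q$ contains a vertex with a neighbor on $Q'$.
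\end{enumerate}
\end{prop}

\begin{proof}
Since $G$ has no $K_4$, a $4$-cycle is determined by its vertex set. Hence the binomials $f_P$ of the $4$-cycles $P$ have distinct multidegrees and form a basis of $(I_G)_2$. We claim that if $e\otimes f_Q$ has a nonzero coefficient in a linear syzygy, then the edge $e$ is attached to $Q$.

Let $M$ be a matching of $Q$. The monomial $eM$ must cancel, so $eM=e'M'$, where $M'$ is a matching of a $4$-cycle $P$ and $(e',P)\ne(e,Q)$. If $e'=e$, then $M'=M$ and $P=Q$. So $e'\ne e$, and $M'=eg$ for an edge $g$ of $M$. Thus $e$ is opposite, in some $4$-cycle, to an edge from each matching of $Q$.

These two edges of $Q$ share a vertex, so we may write $Q=(x_1,x_2\mid y_1,y_2)$ and take them to be $x_1y_1$ and $x_1y_2$. Then $e$ avoids $x_1,y_1,y_2$. Using the $4$-cycle in which $e$ is opposite to $x_1y_1$, write $e=zw$ with $z\sim y_1$ and $w\sim x_1$.

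\step{Case 1} $z\sim y_2$. If $z\ne x_2$, then $z$ lies outside $Q$ and is complete to $\{y_1,y_2\}$, while $w\sim x_1$. If $z=x_2$, then $w$ lies outside $Q$ and is complete to $\{x_1,x_2\}$, while $z\sim y_1$. Either way $e$ is attached to $Q$.

\step{Case 2} $z\not\sim y_2$. Since $e$ is opposite to $x_1y_2$ in a $4$-cycle, we have $z\sim x_1$ and $w\sim y_2$. Lemma~\ref{small}, applied to the path $y_1,z,w,y_2$ in $N(x_1)$, gives $y_1\sim y_2$. As there is no $K_4$, it follows that $x_1\not\sim x_2$, and so $z\ne x_2$. Now $z,x_1,y_2,x_2$ is a path in $N(y_1)$, so $z\sim x_2$. Thus $z$ lies outside $Q$ and is complete to $\{x_1,x_2\}$, while $w\sim y_2$. This proves the claim.

\smallskip
Write the Koszul syzygy of $f_Q$ and $f_{Q'}$ as an $S$-linear combination of linear syzygies, and compare the coefficients of $1\otimes f_Q$. By the claim, $f_{Q'}$ lies in the ideal generated by the edges attached to $Q$. This is a monomial ideal, so it contains both terms of $f_{Q'}$.
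\end{proof}

\section{A Graph-theoretic Result}\label{graph}

We now determine the graphs satisfying $(*)$. We first treat cohesive graphs, according to whether they contain a triangle, and then reduce to these by splitting vertices. A cohesive graph satisfying $(*)$ is connected, by Proposition~\ref{key}(2).

\begin{prop}\label{notriangle}
A triangle-free cohesive graph satisfying $(*)$ is of type I.
\end{prop}

\begin{proof}
\step{Step 1} \emph{If $(x_1,x_2\mid y_1,y_2)$ and $(x_1,x_3\mid y_1,y_3)$ are $4$-cycles with $x_2\ne x_3$ and $y_2\ne y_3$, then $x_3\sim y_2$ or $y_3\sim x_2$.}

The edge $x_1y_1$ is not attached to the first cycle, so $x_3y_3$ is, by Proposition~\ref{key}. Hence $x_3$ or $y_3$ is complete to one of its diagonals. As there are no triangles, $x_3\not\sim x_1$ and $y_3\not\sim y_1$, and the assertion follows.

\step{Step 2} \emph{If distinct vertices $x_1,x_2$ have two common neighbors, then one of $N(x_1)$, $N(x_2)$ contains the other.}

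Otherwise $W=N(x_1)\cap N(x_2)$ is a nonempty proper subset of both neighborhoods. Since $\Lambda(x_1)$ and $\Lambda(x_2)$ are connected, there are $4$-cycles
\[Q=(x_1,s\mid y,p)\quad\text{and}\quad(x_2,t\mid y',q)\]
with $y,y'\in W$, $p\not\sim x_2$, and $q\not\sim x_1$. In particular $t\ne x_1$. If $y\ne y'$, then Step 1 for $(x_2,x_1\mid y',y)$ and $(x_2,t\mid y',q)$ gives $t\sim y$. So in any case $Q'=(x_2,t\mid y,q)$ is a $4$-cycle. Also $t\not\sim p$, for otherwise $(t,x_2\mid y,q)$ and $(t,x_1\mid y,p)$ would violate Step 1.

Using that there are no triangles, we see that $x_2$ and $t$ are adjacent to neither $x_1$ nor $p$, and that $q$ is adjacent to neither $x_1$ nor $y$. Thus $Q'\ne Q$, and no vertex of $Q'$ outside $Q$ is complete to a diagonal of $Q$. This contradicts Proposition~\ref{key}(1).

\step{Step 3} \emph{$G$ is bipartite, and each side has a vertex complete to the other side.}

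Choose $x_0$ with $N(x_0)$ maximal under inclusion. Put $Y=N(x_0)$ and $X=\{x: N(x)\subseteq Y\}$. A vertex that has two common neighbors with a member of $X$ has two neighbors in $N(x_0)$, so it belongs to $X$ by Step 2 and maximality. For $y\in Y$ the graph $\Lambda(y)$ is connected and contains $x_0$, so $N(y)\subseteq X$. As $G$ is connected, $V=X\cup Y$. The sets $X$ and $Y$ are disjoint, since every vertex of $Y$ has the neighbor $x_0\notin Y$. So they form the unique bipartition of $G$. Now choose $y_0\in Y$ with $N(y_0)$ maximal. The same argument shows that $N(y_0)$ is a side, so $N(y_0)=X$.

\step{Step 4} \emph{$G$ is of type I.}

Suppose that $x_1,x_2\in X$ have incomparable neighborhoods, and pick $y_1\in N(x_1)\setminus N(x_2)$ and $y_2\in N(x_2)\setminus N(x_1)$. Then $(x_0,x_1\mid y_0,y_1)$ and $(x_0,x_2\mid y_0,y_2)$ violate Step 1. Hence the neighborhoods of the vertices of $X$ form a chain, and likewise for $Y$.

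Let $x\in X$ and $y\in Y$ have the smallest neighborhoods on their sides. If $G$ is not complete bipartite, then $x\not\sim y$. Suppose that $x'\not\sim y'$ for some $x'\in X\setminus\{x\}$ and $y'\in Y\setminus\{y\}$. Then no edge joins $\{x,x'\}$ to $\{y,y'\}$. But each of these pairs is a diagonal of a $4$-cycle, since $\delta(G)\ge2$ and the neighborhoods are nested. This contradicts Proposition~\ref{key}(2).
\end{proof}

\begin{prop}\label{triangle}
A cohesive graph that satisfies $(*)$ and contains a triangle is of type III.
\end{prop}

\begin{proof}
Choose disjoint nonempty sets $A,B,C$, each complete to the other two, with $T=A\cup B\cup C$ maximal. These three \emph{parts} are independent sets, because there is no $K_4$. Call the vertices not in $T$ \emph{outer}. Each step below also holds after permuting the parts.

\step{Step 1} \emph{An outer vertex has neighbors in at most one part.}

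Suppose that an outer vertex $u$ is adjacent to $a\in A$ and $b\in B$. For $b'\in B\setminus\{b\}$ and $c\in C$, the path $u,b,c,b'$ lies in $N(a)$, so $u\sim b'$ by Lemma~\ref{small}. Thus $u$ is complete to $B$, and similarly to $A$. Then $u$ could be added to $C$, contrary to maximality.

\step{Step 2} \emph{If $|A|\ge2$, there is no $4$-cycle $(b,s\mid c,t)$ with $b\in B$, $c\in C$, and $s,t$ outer.}

Suppose there is one, and let $Q=(a_1,a_2\mid b,c)$ with $a_1,a_2\in A$. The edge $bc$ is not attached to $Q$, as both its ends lie on $Q$. By Step 1, the neighbors of $s$ in $T$ lie in $C$, and those of $t$ lie in $B$. So neither is complete to a diagonal of $Q$, and $st$ is not attached to $Q$. This contradicts Proposition~\ref{key} for the matching $\{bc,st\}$.

\step{Step 3} \emph{Every part has at least two vertices.}

First suppose that $C=\{c\}$ and $|A|\ge2$. The connected graph $\Lambda(c)$ has an edge from some $b\in B$ to some $s\notin B$, which gives a $4$-cycle $(b,s\mid c,t)$. Each of $s,t$ is outer or lies in $A$. They are adjacent, so they are not both in $A$. If exactly one were in $A$, the other would violate Step 1. So both are outer, contradicting Step 2.

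It remains to exclude the case in which $T$ is a triangle $\{a,b,c\}$. By Step 1, a $4$-cycle through an edge of this triangle has two outer vertices. Fix a $4$-cycle $Q=(a,s\mid b,t)$ through $ab$, and let $(a,s'\mid c,t')$ be any $4$-cycle through $ac$. Since $c$ is adjacent to neither $s$ nor $t$, the edge $ac$ is not attached to $Q$. Hence $s't'$ is attached to $Q$. The vertex $s'$ is adjacent to neither $a$ nor $b$, so it is $t'$ that lies outside $Q$ and is complete to a diagonal. That diagonal is $\{a,s\}$, because $t'\not\sim b$. So $s'$ has a neighbor in $\{b,t\}$. We have shown that
\[t'\ne t\quad\text{and}\quad s'\sim t\]
for every $4$-cycle $(a,s'\mid c,t')$. Such a cycle exists, and the second conclusion shows that $(a,s'\mid c,t)$ is also a $4$-cycle. It violates the first conclusion.

\step{Step 4} \emph{A $4$-cycle has at most one outer vertex.}

Suppose that $P$ has at least two. By Steps 2 and 3, no edge of $P$ has both ends in $T$. We claim that $P$ has a diagonal $D$ consisting of outer vertices with a common neighbor $z\in T$. If $P$ meets $T$, take $z\in V(P)\cap T$ and let $D$ consist of its two neighbors on $P$. If not, apply Proposition~\ref{key}(1) to $P$ and a $4$-cycle in $T$.

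Say $z\in A$. By Step 1, the vertices of $D$ have no neighbors in $B\cup C$. But $B\cup C$ contains a $4$-cycle, which contradicts Proposition~\ref{key}(2).

\step{Step 5} \emph{There is at most one outer vertex.}

Every edge lies on a $4$-cycle, so by Step 4 no two outer vertices are adjacent. Hence each outer vertex has at least two neighbors, all in one part. Also by Step 4, two outer vertices have at most one common neighbor.

Suppose that $u\ne u'$ are outer, and take $c$ in a part containing no neighbor of either. Choose distinct $p_1,p_2\in N(u)$, including the common neighbor of $u$ and $u'$ if there is one. Choose distinct $q_1,q_2\in N(u')$, and put
\[Q=(p_1,p_2\mid u,c),\qquad Q'=(q_1,q_2\mid u',c).\]
Some edge $zw$ of $Q'$ is attached to $Q$, with $z$ and $w$ named as in the definition. The vertex $u'$ is complete to neither diagonal of $Q$, so $z=q_i\notin\{p_1,p_2\}$ for some $i$, and $w\in\{u',c\}$. By the choice of $p_1,p_2$ we have $z\not\sim u$. So the diagonal to which $z$ is complete is $\{p_1,p_2\}$, and $w$ has a neighbor in $\{u,c\}$. This is impossible, since $\{u,u',c\}$ is independent.
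\end{proof}

\begin{thm}\label{structure}
If $G$ satisfies $(*)$ and $I_G\ne0$, then the core $H$ of $G$ is of type I, II, or III.
\end{thm}

\begin{proof}
By Lemma~\ref{inherit}, $H$ satisfies $(*)$, and every edge of $H$ lies on a $4$-cycle. Define a graph $\widetilde H$ whose vertices are the pairs $(v,\Gamma)$, where $v$ is a vertex of $H$ and $\Gamma$ is a component of $\Lambda(v)$, formed in $H$. For each edge $vp$ of $H$, join $(v,\Gamma)$ to $(p,\Gamma')$, where $p\in\Gamma$ and $v\in\Gamma'$. The map $\widetilde H\to H$ is surjective on vertices and bijective on edges, so $I_{\widetilde H}\subseteq I_H$.

By construction, every $4$-cycle of $H$ lifts to a $4$-cycle of $\widetilde H$. Hence $\widetilde H$ is cohesive. Since $I_H$ is generated by quadrics, it also follows that $I_{\widetilde H}=I_H$, so $\widetilde H$ satisfies $(*)$. By Propositions~\ref{notriangle} and \ref{triangle}, $\widetilde H$ is of type I or III. In particular both graphs are connected, and \eqref{dim} gives
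\[|V(\widetilde H)|-|V(H)|=b(\widetilde H)-b(H)\le1.\]
If the difference is $0$, then $H\cong\widetilde H$. Otherwise $\widetilde H$ is bipartite, $H$ is not, and exactly two vertices are identified. They are nonadjacent because $H$ has no loop, and they lie on opposite sides because $H$ is not bipartite. So $H$ is of type II.
\end{proof}

\section{Main Results}\label{results}

We turn to the converse. The first step is a quadratic Gr\"obner basis. Its existence is known for type I \cite{OH2} and for complete multipartite graphs \cite{OH3}. The argument below, a variant of sorting \cite[Chapter 14]{St}, also accommodates the additional vertex.

\begin{prop}\label{GB}
If $G$ is of type I or III, then $I_G$ has an initial ideal generated by squarefree quadratic monomials.
\end{prop}

\begin{proof}
We divide the vertices into independent \emph{classes} and number them $1,\dots,n$ so that each class is an interval. In type I the classes are $X$ and $Y$. The neighborhoods on each side form a chain, and we order $X$ by decreasing and $Y$ by increasing neighborhoods. In type III the classes are $\{v\},A,B,C$ in this order. Here $v$ is the additional vertex, if there is one, and $N(v)$ is an initial segment of $A$.

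Write $e_{ij}$ for the variable of the edge $ij$. An \emph{inversion} is a monomial $e_{pp'}e_{qq'}$ in which $p<q$ lie in the same class and $p'>q'$. For an inversion, $pq'$ and $qp'$ are also edges. In type I this follows at once from the ordering. In type III we have $N(q)\subseteq N(p)\subseteq N(q)\cup\{v\}$, and $p'\ne v$ because $p'>q'$.

Give $e_{ij}$ the weight $n^2-ij$ and refine this to a monomial order. The weight of $e_{pp'}e_{qq'}$ exceeds that of $e_{pq'}e_{qp'}$ by $(q-p)(p'-q')>0$, so every inversion lies in the initial ideal of $I_G$. To see that the inversions generate it, it suffices to show that a monomial $m$ divisible by no inversion is determined by its multidegree $\alpha$.

First, $\alpha$ determines the number of edges of $m$, counted with multiplicity, between any two classes. This is clear in type I. In type III there are $\alpha_v$ edges from $v$ to $A$, and then the three remaining numbers have known pairwise sums.

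Next, fix a class $W$ and list the edges of $m$ meeting $W$ in lexicographic order as $(p_1,p_1'),\dots,(p_r,p_r')$, with $p_i\in W$. The sequence $p_1\le\dots\le p_r$ is determined by $\alpha$, and the absence of inversions gives $p_1'\le\dots\le p_r'$. The edges going to the other classes therefore form consecutive blocks, in a known order and of known lengths. So for any two classes $W,W'$ we know the multiset of ends in $W$ of the edges between them, and symmetrically the multiset of ends in $W'$. These ends are paired in increasing order, so $m$ is determined.
\end{proof}

Call two $4$-cycles \textbf{linked} if their diagonals can be named $D_1,D_2$ and $D_1',D_2'$, respectively, so that $D_1$ is complete to $D_1'$ and some edge joins $D_2$ to $D_2'$. The cycles may share vertices. The eight-vertex graph in the next proof also occurs in \cite[Section 5]{GM}, where its Koszul syzygy is expanded by direct calculation. We give a short argument for it and transport the result along graph homomorphisms.

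\begin{lem}\label{cube}
If $Q$ and $Q'$ are linked $4$-cycles of a graph $G$, then the Koszul syzygy of $f_Q$ and $f_{Q'}$ lies in $Z_G$.
\end{lem}

\begin{proof}
Write $Q=(x_1,x_2\mid y_1,y_2)$ and $Q'=(x_3,x_4\mid y_3,y_4)$, where $\{x_1,x_2\}$ is complete to $\{y_3,y_4\}$ and $x_3\sim y_2$. Let $F$ be the graph on eight distinct vertices $x_i,y_j$ having just these $13$ edges. The evident graph homomorphism $F\to G$ induces a map $k[E(F)]\to S$ that carries $I_F$ into $I_G$, and hence $Z_F$ into $Z_G$. So we may assume $G=F$.

Let $e_{ij}$ now denote the edge $x_iy_j$. For $s\in\{1,2\}$ and $t\in\{3,4\}$, put $\bar s=3-s$ and $\bar t=7-t$, and set
\[m_{st}=e_{s1}e_{4t}\,e_{\bar s2}e_{3\bar t},\qquad n_{st}=e_{s1}e_{4t}\,e_{\bar s\bar t}e_{32}.\]
Place these eight monomials at the vertices of a cube, two being adjacent if they differ in exactly one of $s$, $t$, and the letter. If $\mu,\nu$ are adjacent, then $\mu-\nu=\gamma f$, where $\gamma=\gcd(\mu,\nu)$ and $f\in(I_F)_2$. Label the oriented edge from $\mu$ to $\nu$ by $\gamma\otimes f$. The sum of the labels around a face is a syzygy, and when the six faces are oriented coherently these syzygies add up to zero.

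On each of five faces the four monomials have a common variable, namely $e_{11}$, $e_{21}$, $e_{43}$, $e_{44}$, or $e_{32}$. The syzygy of such a face is that variable times a linear syzygy. The sixth face, with vertices $m_{13},m_{23},m_{24},m_{14}$, gives the Koszul syzygy of $f_Q$ and $f_{Q'}$ up to sign.
\end{proof}

\begin{lem}\label{linked}
In a graph of type I, II, or III, any two $4$-cycles are linked.
\end{lem}

\begin{proof}
In type I, let the cycles have diagonals $X_1,Y_1$ and $X_2,Y_2$, with $X_i\subseteq X$ and $Y_i\subseteq Y$. If there were missing edges both between $X_1$ and $Y_2$ and between $X_2$ and $Y_1$, their ends in $X$ would have incomparable neighborhoods. So one of these two pairs of sets is complete. The other is joined by an edge, since the bipartite complement has no $4$-cycle.

By Lemma~\ref{glue}, the $4$-cycles of a graph of type II are the images of those of a graph of type I. Images of linked cycles are linked.

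In type III, let $T$ be the union of the three parts and let $v$ be the additional vertex, if any. If both cycles contain $v$, then each has one diagonal in $N(v)$ and the other complete to $N(v)$, so they are linked. Otherwise one of the cycles, say $Q'$, lies in $T$. The other cycle has a diagonal $D_1$ inside a single part $W$. Indeed, if it contains $v$, take the two neighbors of $v$ on it, and if not, two of its four vertices lie in the same part. Its other diagonal $D_2$ contains a vertex $y$ of a part $W'\ne W$.

Since $W$ is independent, $Q'$ has a diagonal $D_1'$ disjoint from $W$, and $D_1$ is complete to $D_1'$. We are done if $y$ has a neighbor in the other diagonal $D_2'$. If it has none, then $D_2'\subseteq W'$, and so $D_1'$ is disjoint from $W'$. In that case $D_1$ is complete to $D_2'$, and $y$ has a neighbor in $D_1'$.
\end{proof}

We can now prove the first part of Theorem~\ref{main}, along with a local form of the criterion.

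\begin{thm}\label{N2}
For a graph $G$ with $I_G\ne0$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $I_G$ satisfies $\NN_2$.
\item $I_G$ is generated by quadrics and is linearly presented.
\item $I_G$ is generated by quadrics, and any two $4$-cycles of $G$ are linked.
\item $G$ satisfies $(*)$.
\item The core of $G$ is of type I, II, or III.
\end{enumerate}
When these hold, $I_G$ has a quadratic Gr\"obner basis, and $k[G]$ is normal, Cohen-Macaulay, and Koszul.
\end{thm}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (d) are immediate. Lemma~\ref{cube} and bilinearity give (c) $\Rightarrow$ (d), and (d) $\Rightarrow$ (e) is Theorem~\ref{structure}.

Assume (e). By Lemma~\ref{glue} and Proposition~\ref{GB}, $I_G$ has a squarefree quadratic initial ideal. Every $4$-cycle of $G$ lies in the core, so (c) follows from Lemma~\ref{linked}. By Proposition~\ref{known}, the final assertion holds and the syzygies of $I_G$ are generated by linear and Koszul syzygies. The latter lie in $Z_G$ by Lemma~\ref{cube}, which proves (a).
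\end{proof}

\begin{rmk}
Type III gives ideals that do not arise from bipartite graphs. For example, $I_{K_{2,2,2}}$ involves $12$ variables, has height $6$, and has $15$ minimal generators. The only graph of type I with $12$ edges and height $6$ is $K_{3,4}$, whose ideal has $18$ minimal generators.
\end{rmk}

No new ideals appear for larger $p$.

\begin{thm}\label{N3}
Let $G$ be a graph with $I_G\ne0$ and core $H$, and let $p\ge3$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $I_G$ satisfies $\NN_p$.
\item $\beta_{i,j}(I_G)=0$ for all $i<p$ and $j\ne i+2$.
\item $H=K_{m,n}$ with $2\le m\le n$, where $m=2$ if $p\ge4$, and $m\le4$ if $\operatorname{char}k=3$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{GMthm}. Assume (b). By Theorem~\ref{N2}, $k[G]$ is normal and $H$ is of type I, II, or III.

A graph of type II has the same ideal as a graph of type I that is not complete bipartite. By Theorem~\ref{GMthm}(2) this ideal fails $\NN_3$. Its quotient ring is normal, so it fails (b). A graph of type III has $K_{1,2,2}$ as an induced subgraph. This subgraph is of type II, since it is obtained from $K_{3,3}$ by deleting an edge and identifying its ends. By \eqref{induced}, graphs of type III also fail (b). Thus $H$ is of type I, and Theorem~\ref{GMthm} gives (c).
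\end{proof}

\section{Linear Syzygies in Higher Degree}\label{high}

In this section we prove Theorem~\ref{higher}. A minimal counterexample turns out to have height $2$. Its generators can then be counted by the classical device of reducing the shortest vectors of a lattice modulo $2$.

\begin{lem}\label{height2}
If $I_G$ has height $2$ and is generated in a single degree $d$, then it has at most three minimal generators. If it is also linearly presented, then $d=2$.
\end{lem}

\begin{proof}
A nonzero $u\in L_G$ gives a binomial of degree $\frac12\|u\|_1$, so $\|u\|_1\ge2d$. Choose a minimal generating set consisting of such binomials. Their vectors have norm $2d$, so none lies in $2L_G$, and no two agree up to sign.

The group $L_G/2L_G$ has three nonzero elements. If there were four generators, two of the vectors, $u$ and $u'$, would be congruent modulo $2L_G$. Then $\frac12(u\pm u')$ are nonzero elements of $L_G$, and
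\[4d\le\tfrac12\|u+u'\|_1+\tfrac12\|u-u'\|_1=\sum_{e\in E}\max\{|u_e|,|u'_e|\}\le\|u\|_1+\|u'\|_1=4d.\]
Equality forces $u$ and $u'$ to have disjoint supports. As $\frac12(u+u')$ is integral, so is $\frac12u$. Thus $u\in2L_G$, a contradiction.

Now suppose that $I_G$ is linearly presented. Two coprime forms of degree at least $2$ have no linear syzygy, so there are exactly three generators $f_1,f_2,f_3$. Their syzygy module has rank $2$, and so it contains two linear syzygies that are independent over the fraction field of $S$. The cross product of these is a nonzero vector of quadrics proportional to $(f_1,f_2,f_3)$. Since the $f_i$ have no common factor, it is a polynomial multiple of $(f_1,f_2,f_3)$. Hence $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $G$ be a counterexample with the least number $n$ of vertices. It has no isolated vertex, and it has no $4$-cycle because $d\ge3$. Put $h=\hgt I_G$ and $\delta=\delta(G)$. A prime of height $1$ in $S$ is principal, so $h\ge3$ by Lemma~\ref{height2}.

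Let $v$ be a vertex of degree $\delta$. By \eqref{induced} and minimality, $I_{G-v}$ is zero or principal. Deleting $v$ removes $\delta$ variables and lowers the dimension of the edge ring by at least $1$. Therefore
\[h\le\hgt I_{G-v}+\delta-1\le\delta.\]
On the other hand, $h\ge|E|-n\ge n(\delta-2)/2$ by \eqref{dim}. It follows that $\delta\ge3$ and $n\le2\delta/(\delta-2)\le6$. The number of paths of length $2$ in $G$ is then at least $3n>\binom n2$. Two of them have the same ends and form a $4$-cycle, a contradiction.
\end{proof}

Combining this with Theorem~\ref{N2} gives a statement with no assumption on the degree of the generators.

\begin{cor}
A nonzero toric edge ideal $I_G$ is linearly presented if and only if it is principal or the core of $G$ is of type I, II, or III. In particular, this property is independent of the field.
\end{cor}

\section{Application to a Question of Constantinescu, Kahle, and Varbaro}\label{reg}

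It is asked in \cite[Question 1.1]{CKV} whether the regularity of linearly presented quadratic ideals can grow linearly with the number of variables. Greif and McCullough \cite[Section 7]{GM} recast this in terms of projective dimension and ruled out toric edge ideals of bipartite graphs. The classification rules out all graphs, with an explicit bound.

\begin{cor}
If $I_G$ is generated by quadrics and is linearly presented, then
\[\reg(S/I_G)\le\left\lceil\sqrt{\pd(S/I_G)}\,\right\rceil.\]
Equality holds for every $K_{n,n}$.
\end{cor}

\begin{proof}
We may assume $I_G\neq0$. By Theorem~\ref{N2} and Lemma~\ref{glue}, we may also assume that $G$ is of type I or III. Put $r=\reg(S/I_G)\ge1$ and $h=\pd(S/I_G)=\hgt I_G$. We must show that $h>(r-1)^2$.

Since $k[G]$ is normal, its canonical module is spanned by the monomials in the relative interior of its cone \cite[Theorem 6.3.5]{BH}. So $r=\dim k[G]-t$, where $t$ is the least degree of such a monomial. The multidegree of this monomial is a combination of the multidegrees of all edges, with positive real coefficients summing to $t$, and its coordinates are positive integers. Hence $2t\ge|V|$. Likewise $t\ge|W|$ for every independent set $W$, with strict inequality if some edge avoids $W$.

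In type I, let the sides have sizes $m\le n$. Then $t\ge n$, so $r\le m-1$. Either $G$ is complete bipartite and $h=(m-1)(n-1)$, or $|E|\ge(m-1)(n-1)+4$ and $h\ge(m-2)(n-2)+2$. In both cases $h>(m-2)^2\ge(r-1)^2$. For $K_{n,n}$ the product of all vertices is interior, so $r=n-1$ and $h=r^2$.

In type III, let the parts have sizes $a\le b\le c$, and let $\varepsilon\in\{0,1\}$ be the number of additional vertices. Put $n=a+b+c$ and $\sigma=ab+ac+bc$. Then $\dim k[G]=n+\varepsilon$, and
\[h\ge\sigma-n+\varepsilon,\qquad r\le a+b,\qquad 2r\le n+\varepsilon.\]
If $c\ge a+b$, then $h\ge(a+b-1)(c-1)+ab-1>(r-1)^2$. If $c<a+b$, then
\[4\sigma-n^2=a(b+c-a)+b(a+c-b)+c(a+b-c)\ge ac+ab+c\ge2n-2,\]
where the last inequality uses $a\ge2$ and $(a-1)(c-2)\ge0$. Since $n\ge6$, we conclude that
\[4h\ge(n-1)^2-3+4\varepsilon>(n+\varepsilon-2)^2\ge4(r-1)^2.\qedhere\]
\end{proof}

\end{document}
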